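\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,algorithm,algpseudocode,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{mainthm}{Main Theorem}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\MWC}{\textsc{Vertex Multiway Cut}}
\newcommand{\GFVS}{\textsc{Group Feedback Vertex Set}}
\DeclareMathOperator{\torso}{torso}

\title{A quasipolynomial kernel for Vertex Multiway Cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \MWC{} problem we are given a graph, a set of terminals and an integer $k$, and we must separate the terminals from each other by deleting at most $k$ non-terminal vertices. Polynomial kernels are known when the number of terminals is fixed, and a quasipolynomial kernel is known for the edge version. Neither method applies to the general vertex version.

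We give a randomized kernel with $k^{\O(\log k)}$ vertices for \MWC{} with any number of terminals. It follows from a more general statement: in polynomial time one can find $(|T|+k)^{\O(\log k)}$ vertices that contain a minimum vertex cut for every partition of a terminal set $T$ that can be cut with at most $k$ vertices. We also obtain quasipolynomial kernels for \GFVS{} over arbitrary groups, and for \textsc{Vertex Multicut} parameterized by $k$ and the number of pairs.
\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{Context}

Given a graph $G$, a set $T\subseteq V(G)$ of \emph{terminals} and an integer $k$, \MWC{} asks for a set $S\subseteq V(G)\setminus T$ of at most $k$ vertices such that every component of $G-S$ contains at most one terminal. Marx~\cite{Marx06} proved that the problem is fixed-parameter tractable, and it can be solved in time $2^k n^{\O(1)}$~\cite{CPPW13}. It therefore has a \emph{kernel}, that is, a polynomial-time reduction to an equivalent instance whose size depends only on $k$. The kernel obtained in this way has exponential size. Whether polynomial size is possible is a long-standing problem in kernelization.

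Kratsch and Wahlström~\cite{KW20} introduced matroid methods for this problem. They obtained randomized kernels with $\O(k^{s+1})$ vertices when there are $s$ terminals, and with $\O(k^3)$ vertices in the easier variant where terminals may be deleted. They also gave a polynomial kernel for \GFVS{} over each fixed group, with an exponent that grows with the order of the group. On planar graphs, \MWC{} has a polynomial kernel for any number of terminals~\cite{JPvL19}.

For general graphs and unboundedly many terminals, the closest earlier work is due to Wahlström~\cite{W22} and concerns edge deletion. He showed that if the terminals have total degree $k$, then $k^{\O(\log k)}$ edges contain a minimum edge cut for every partition of the terminals. He also computed such a set of quasipolynomial size, which gives quasipolynomial kernels for the edge versions of the problems studied here. Cho and Oh~\cite{CO24} extended this to hypergraphs, with the bound $|T|k^{\O(\rho\log k)}$ for cuts of size at most $k$ in hypergraphs of rank $\rho$. A deletable vertex behaves like a hyperedge of unbounded rank, so these results leave the following question open.

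\begin{question}\label{q:main}
Does \MWC{} have a kernel of quasipolynomial size when the number of terminals is unbounded?
\end{question}

To our knowledge, even a kernel of size $2^{o(k)}$ was not known.

\subsection{Our contribution}

We answer Question~\ref{q:main} positively, with a randomized kernel. Our main result deals with all the ways of separating the terminals at once. It also allows some terminals to be removed at no cost, which the applications need.

\begin{definition}
Let $G$ be a graph and $T\subseteq V(G)$. A \emph{query} is a pair $q=(D,\cP)$, where $D\subseteq T$ and $\cP$ is a partition of $T\setminus D$ into \emph{blocks}. A \emph{$q$-cut} is a set $S\subseteq V(G)\setminus T$ such that no component of $G-D-S$ meets two blocks.
\end{definition}

\begin{mainthm}
There is a randomized polynomial-time algorithm that, given an $n$-vertex graph $G$, a set $T\subseteq V(G)$ and an integer $k\ge2$, returns a set $Z$ with $T\subseteq Z\subseteq V(G)$ and $|Z|\le(|T|+k)^{\O(\log k)}$. With probability at least $1-2^{-n}$, every query $q$ that has a $q$-cut of size at most $k$ has a minimum $q$-cut contained in $Z$.
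\end{mainthm}

This has the following consequences. Each kernel errs with exponentially small probability, and never turns a \textsc{No}-instance into a \textsc{Yes}-instance.

\begin{corollary}\label{cor:mwc}
\MWC{} has a randomized kernel with $k^{\O(\log k)}$ vertices.
\end{corollary}

\begin{corollary}\label{cor:multicut}
\textsc{Vertex Multicut} with $m$ terminal pairs has a randomized kernel with $(m+k)^{\O(\log k)}$ vertices.
\end{corollary}

\begin{corollary}\label{cor:gfvs}
\GFVS{} has a randomized kernel with $k^{\O(\log k)}$ vertices and edges. The bound does not depend on the group.
\end{corollary}

We do not obtain a polynomial kernel. We come back to this in Section~\ref{sec:ccl}.

\subsection{Basic notation}

For $A\subseteq V(G)$, the set $N(A)$ consists of the vertices outside $A$ that have a neighbor in $A$, and $N_F(A)=N(A)\cap F$. We call $A$ \emph{connected} if $G[A]$ is connected, and we identify components with their vertex sets. Logarithms are binary.

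For $Z\subseteq V(G)$, the graph $\torso(G,Z)$ has vertex set $Z$, and two of its vertices are adjacent if $G$ has a path between them with no inner vertex in $Z$. If $X\subseteq Z$, two vertices of $Z\setminus X$ are connected in $G-X$ if and only if they are connected in $\torso(G,Z)-X$. Hence, when $T\subseteq Z$, the $q$-cuts of $\torso(G,Z)$ are exactly the $q$-cuts of $G$ contained in $Z$.

\subsection{Organisation of the paper}

Section~\ref{sec:techniques} explains the ideas and where they come from. Section~\ref{sec:algo} describes an algorithm that finds one vertex that can be discarded, and Section~\ref{sec:analysis} derives the Main Theorem from it. The corollaries are proved in Section~\ref{sec:applications}, and Section~\ref{sec:ccl} lists open problems.

\section{Our techniques}\label{sec:techniques}

\subsection{Why the method for edge cuts fails}

Following~\cite{KW20,W22}, we look for a vertex that is not \emph{essential}, meaning that no query needs it. Kratsch and Wahlström assign to every vertex a vector of dimension polynomial in $k$ and $|T|$. If $v$ is essential and $S$ is a corresponding minimum cut, then for each component left by $S$, some linear form vanishes on that component but not on $v$. Multiplying $s$ such forms handles $s$ components, in a space whose dimension is exponential in $s$.

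Wahlström~\cite{W22} uses linear forms for only a few components and shows that the others are small. This relies on the fact that an edge touches two components. The borders of all components then have total size at most $2k$, so most of them are much smaller than $k$. For vertex cuts this is false: there may be $k$ components that are each adjacent to all of $S$.

Our way around this shares some features with the subexponential algorithm of Berthe, Bougeret, Gonçalves and Raymond~\cite{BBGR25} for \textsc{Feedback Vertex Set} in geometric graphs. Their key idea has three steps.
\begin{itemize}
\item They cut a forest greedily into many disjoint subtrees with small borders.
\item They look for a $\widetilde{K_{t,t}}$, that is, $t$ subtrees with $t$ common neighbors. A subtree missed by the solution acts like a single vertex, so a solution must contain almost all these neighbors or meet almost all these subtrees.
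\item In the latter case they do not guess the vertices of the solution. They only record that part of the budget has been spent. This \emph{virtual} decrease of the parameter goes back to Lokshtanov, Panolan, Saurabh, Xue and Zehavi~\cite{LPSXZ22}.
\end{itemize}
We use the observation behind the second step, and the other two have loose analogues here. We cut the graph into connected \emph{pieces}, which we can compute, and we reason about them instead of the unknown components left by $S$. Our analogue of the virtual decrease involves no branching. We select a piece and prove that any cut that needs a vertex of this piece has spent a constant fraction of its budget elsewhere.

\subsection{A simpler case study: when the cut lies in one piece}

Suppose that we have many disjoint connected pieces in a connected graph, and that a cut $S$ with an essential vertex lies entirely in one piece $P$. Every other piece then lies in a single component left by $S$.

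First assume that the other pieces lie in at most two components of $G-P$. Two linear forms then distinguish the essential vertex from all vertices of the other pieces. By a dimension count, only polynomially many pieces can be in this situation.

Otherwise $P$ splits the other pieces into at least three groups. Such pieces behave like the branching nodes of a tree, so at most about half of the pieces are of this kind.

Both situations can be recognized in polynomial time. If there are enough pieces, we therefore find one that is in neither, and this piece contains no such cut $S$.

\subsection{Challenges to lift the argument to all cuts}

In general we maintain a set $F$ and an integer $c$ such that every cut needing a vertex of $F$ has at most $c$ vertices in $F$. We cut $F$ into pieces and face three difficulties.

The first is that $S$ need not lie in one piece. If the pieces are highly connected to each other, the argument above tolerates $c/10$ vertices of $S$ in $F\setminus P$. If $S$ has more vertices there, it has fewer than $9c/10$ in $P$. This resembles the virtual decrease, and we continue with $P$ in place of $F$.

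The second is that the pieces may be poorly connected. Many of them then lie in disjoint connected sets with few neighbors in $F$. These sets may still have many neighbors outside $F$. Here we use $\widetilde{K_{2,k+1}}$'s: a cut of size $k$ cannot separate two vertices that are both adjacent to $k+1$ disjoint connected sets. This yields a piece in which no minimum cut has more than $8c/10$ vertices.

The third is that $S$ may meet other pieces, which then no longer act as single vertices. We arrange the pieces as the points of an affine plane and run the test on each line. Most lines through $P$ have no other piece that meets $S$.

Each round loses a polynomial factor in $|F|$ and a constant factor in $c$. After $\O(\log k)$ rounds we have $c=0$, and no vertex of $F$ is essential.

\section{Finding a vertex that is not essential}\label{sec:algo}

Throughout this section $G$, $T$ and $k$ are fixed, with $|T|\ge2$ and $k\ge2$.

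\subsection{Essential vertices and their vectors}

\begin{definition}
A vertex $v\in V(G)\setminus T$ is \emph{essential} if there is a query $q$ such that the minimum size of a $q$-cut is at most $k$ and every minimum $q$-cut contains $v$. For such a query $q$ and any minimum $q$-cut $S$, the pair $(q,S)$ is a \emph{witness} for $v$.
\end{definition}

In a digraph with a set $\Sigma$ of sources, a vertex set $X$ is \emph{linked} if there are $|X|$ vertex-disjoint paths from $\Sigma$ to $X$. Paths of length zero are allowed.

\begin{theorem}[\cite{Marx09}, see also~\cite{KW20}]\label{th:gammoid}
Given a digraph, a set $\Sigma$ of its vertices and an integer $N$, one can assign to each vertex a vector of dimension $|\Sigma|$ over a field so that, with probability at least $1-2^{-N}$, a vertex set is linked if and only if its vectors are linearly independent. The algorithm is randomized and runs in time polynomial in $N$ and the size of the digraph.
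\end{theorem}

We apply this to the following digraph. Each terminal has $k+1$ \emph{copies}, and these copies form $\Sigma$. Each non-terminal $u$ gives two vertices $u$ and $\hat u$. For each non-terminal $u$ and each neighbor $x$ of $u$ in $G$, we add arcs to both $u$ and $\hat u$. These arcs leave $x$ if $x\notin T$, and every copy of $x$ if $x\in T$. Thus no arc enters a source, and no arc leaves a vertex $\hat u$.

Let $\mathbf w(u)$ be the vector of $\hat u$. Its dimension is
\[ d=(k+1)|T|. \]
In this section we assume that the algorithm of Theorem~\ref{th:gammoid} succeeded. The next lemma is a version of an argument of Kratsch and Wahlström~\cite{KW20}. We prove it because our setting is slightly different.

\begin{lemma}\label{lm:form}
Let $(q,S)$ be a witness for $v$, with $q=(D,\cP)$, and let $C$ be a component of $G-D-S$. Then $\mathbf w(v)$ is not in the span of $\{\mathbf w(u):u\in C\setminus T\}$.
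\end{lemma}

\begin{proof}
Let $T_1$ be the union of $D$ and the block that meets $C$, if there is one, and let $T_2=T\setminus T_1$. Let $\Sigma_i$ be the set of copies of the terminals of $T_i$. Call a path of $G-D$ \emph{offending} if its ends are terminals of different blocks and it has no inner terminal. A set of non-terminals is a $q$-cut if and only if it meets all offending paths. Every offending path has an end in $T_2$.

We claim that the digraph has $|S|+1$ disjoint paths from $\Sigma_2$ to $S\cup\{\hat v\}$. Otherwise, by Menger's theorem, some inclusion-wise minimal set $Y$ with $|Y|\le|S|\le k$ meets all paths from $\Sigma_2$ to $S\cup\{\hat v\}$. Every terminal has a copy outside $Y$, and its copies are interchangeable. By minimality, $Y$ therefore contains no source. It also contains no vertex $\hat u$ other than $\hat v$.

Following an offending path from an end in $T_2$ to its first vertex in $S$ gives a path from $\Sigma_2$ to $S$. Hence $Y\setminus\{\hat v\}$ is a $q$-cut. As $S$ is minimum, we get that $\hat v\notin Y$ and that $Y$ is a minimum $q$-cut, so $v\in Y$. Since $Y\setminus\{v\}$ is not a $q$-cut, some offending path meets $Y$ only in $v$. Follow it from an end in $T_2$ to $v$, and replace $v$ by $\hat v$. This is a path from $\Sigma_2$ to $\hat v$ that avoids $Y$, a contradiction. The claim follows.

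Let $X=\Sigma_1\cup S$. The paths of the claim avoid $\Sigma_1$, so $X\cup\{\hat v\}$ is linked. Now let $u\in C\setminus T$. A path from $\Sigma$ to $\hat u$ that avoids $X$ would give a walk in $G-D-S$ from $T_2$ to $u$, but $C$ has no terminal of $T_2$. So every path from $\Sigma$ to $X\cup\{\hat u\}$ meets $X$, and $X\cup\{\hat u\}$ is not linked. Thus the span of the vectors of $X$ contains $\mathbf w(u)$ for all $u\in C\setminus T$, and it does not contain $\mathbf w(v)$.
\end{proof}

\subsection{Preliminary reduction to small treewidth}

We combine the approximation algorithm for treewidth of Feige, Hajiaghayi and Lee with the polynomial grid-minor theorem of Chekuri and Chuzhoy.

\begin{theorem}[\cite{FHL08,CC16}]\label{th:grid}
There is an integer constant $c_0$ and a randomized algorithm with the following behavior. Given a graph and integers $g\ge2$ and $N$, it runs in time polynomial in the size of the graph, $g$ and $N$. With probability at least $1-2^{-N}$, it returns a tree decomposition of width at most $g^{c_0}$ or a minor model of the $g\times g$ grid.
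\end{theorem}

We apply it to $G-T$ with $g=kd+1$. Suppose that we obtain a grid model. A \emph{row} is the union of the branch sets of one row of the grid, and \emph{columns} are defined likewise. A rule that returns a vertex is \emph{safe} if this vertex is not essential.

\begin{enumerate}[label=(KR$_\arabic*$)]
\item\label{kr:grid} Perform $k$ rounds. In each round, select at most $d$ rows, not selected before, whose vectors span the vectors of all rows not selected before. Return a vertex of a row $R$ that was never selected.
\end{enumerate}

\begin{lemma}\label{lm:grid}
Rule~\ref{kr:grid} is safe and can be applied in polynomial time.
\end{lemma}

\begin{proof}
Each round amounts to computing a basis, and $R$ exists because $g>kd$. Suppose that some $v\in R$ has a witness $((D,\cP),S)$. As $g>k$, some column avoids $S$. Hence all rows that avoid $S$ lie in one component $C$ of $G-D-S$. The set $S$ meets $R$, so it meets at most $k-1$ other rows. In some round, all selected rows therefore lie in $C$. Their vectors span $\mathbf w(v)$, which contradicts Lemma~\ref{lm:form}.
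\end{proof}

From now on we may assume that we have a tree decomposition of $G-T$. We add $T$ to every bag, and obtain a tree decomposition of $G$ whose bags have size at most $\omega=g^{c_0}+1+|T|$.

\subsection{The main algorithm}

We set
\[ \beta=2\omega,\qquad r=2(k+1)\beta^2, \]
choose a prime $p$ with $4r(d^2+1)\le p\le8r(d^2+1)$, and set
\[ y=2\omega(2p^2+\beta+1),\qquad \Lambda=4(k+1)y^2,\qquad h=\left\lfloor\frac{\log k}{\log(10/9)}\right\rfloor+1. \]
All these numbers are polynomial in $|T|+k$, and $h=\O(\log k)$.

\begin{definition}
A \emph{zone} is a pair $(F,c)$, where $F\subseteq V(G)\setminus T$ satisfies $|N(F)|\le\beta$ and $c\ge0$ is an integer, such that $|S\cap F|\le c$ for every witness $(q,S)$ of every essential vertex of $F$.

A \emph{piece} of $F$ is a connected set $P\subseteq F$ with $|N(P)|\le\beta$ and $|P|\ge|F|/\Lambda$.
\end{definition}

Observe that $(V(G)\setminus T,k)$ is a zone, and that if $(F,0)$ is a zone then no vertex of $F$ is essential. Algorithm~\ref{algo} moves from the former to the latter. Its rules are defined in the next subsections. A \emph{descent rule} takes a zone $(F,c)$ and returns a piece $P$ of $F$. It is \emph{safe} if $(P,\lfloor9c/10\rfloor)$ is a zone.

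\begin{algorithm}[ht]
\caption{$A(G,T,k)$}\label{algo}
\begin{algorithmic}[1]
\Require $|V(G)\setminus T|\ge\Lambda^h$
\State Compute the vectors $\mathbf w(u)$, and apply Theorem~\ref{th:grid} to $G-T$
\If{a grid model is found} \Return the vertex given by Rule~\ref{kr:grid}
\EndIf
\State $(F,c)\gets(V(G)\setminus T,k)$
\While{$c\ge1$}
 \State Apply Lemma~\ref{lm:partition} to $F$
 \If{Case 1 occurs} \Return the vertex given by Rule~\ref{kr:comp}
 \EndIf
 \If{some line has more than $r$ classes}
  \State Let $P$ be the piece given by Rule~\ref{dr:many}
 \Else
  \State Let $P$ be the piece given by Rule~\ref{dr:few}
 \EndIf
 \State $(F,c)\gets(P,\lfloor9c/10\rfloor)$
\EndWhile
\State \Return any vertex of $F$
\end{algorithmic}
\end{algorithm}

\subsection{Many connected sets with common neighbors}

The next lemma is our counterpart of the $\widetilde{K_{t,t}}$ argument of~\cite{BBGR25}.

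\begin{lemma}\label{lm:ktt}
Let $B\subseteq V(G)$, and let $\mathcal A$ be a family of more than $(k+1)|B|^2$ pairwise disjoint connected subsets of $V(G)\setminus(B\cup T)$. Suppose that $N(A)\setminus B$ contains no terminal, for every $A\in\mathcal A$. In polynomial time we can find $A\in\mathcal A$ such that
\[ |S\cap A|\le|N(A)\setminus B| \]
for every query $q$ and every minimum $q$-cut $S$ with $|S|\le k$.
\end{lemma}

\begin{proof}
For each pair of distinct vertices of $B$, select $k+1$ members of $\mathcal A$ adjacent to both, or all such members if there are fewer. Let $A$ be a member that was never selected. Any two vertices of $N(A)\cap B$ then form a $\widetilde{K_{2,k+1}}$ with $k+1$ other members of $\mathcal A$.

Let $q=(D,\cP)$ and $S$ be as in the statement, and let $S'=(S\setminus A)\cup(N(A)\setminus B)$. It is enough to show that $S'$ is a $q$-cut, as the inequality then follows from $|S|\le|S'|$.

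Suppose that $G-D-S'$ has a path between terminals of different blocks. Its vertices outside $A$ are not in $S$. Each of its maximal subpaths inside $A$ lies between two vertices $x,x'\in N(A)\cap B$. One of the $k+1$ selected members adjacent to $x$ and $x'$ avoids $S$. This member is connected and has no terminal, so we can replace the subpath by a path inside it. Doing so for every such subpath gives a walk in $G-D-S$ between different blocks, a contradiction.
\end{proof}

\subsection{Cutting a zone into pieces}

We cut $F$ greedily from the leaves of the tree decomposition, as is done for forests in~\cite{BBGR25}. The borders are kept small by the standard closure under lowest common ancestors~\cite{FLMS12}.

\begin{lemma}\label{lm:partition}
Let $F\subseteq V(G)\setminus T$ with $|N(F)|\le\beta$ and $|F|\ge\Lambda$. In polynomial time we can find one of the following:
\begin{enumerate}[label=Case~\arabic*:,leftmargin=*]
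\item a set $Y\supseteq T$ with $|Y|\le y$, such that more than $(k+1)y^2$ components of $G-Y$ are contained in $F$; or
\item $p^2$ pairwise disjoint pieces of $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Root the tree decomposition and process its nodes from the leaves up. At each node, consider the vertices of $F$ that appear in the bags of its subtree and have not been discarded. If there are more than $|F|/(2p^2)$ of them, select the node and discard them. Fewer than $2p^2$ nodes are selected in this way.

Select also the root and, for each vertex of $N(F)$, one node whose bag contains it. Finally, close the selected set under lowest common ancestors. This at most doubles its size, and afterwards every component of the tree without the selected nodes is adjacent to at most two selected nodes. Let $Y$ be the union of the selected bags. Then $|Y|\le y$ and $T\cup N(F)\subseteq Y$.

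Let $C$ be a component of $G-Y$. Its vertices appear only in the bags of one component $Q$ of the tree without the selected nodes. Hence $N(C)$ is contained in two bags, and $|N(C)|\le\beta$. When the top node of $Q$ was processed, no vertex of $C$ had been discarded, and this node was not selected. Hence $|C\cap F|\le|F|/(2p^2)$. Moreover, if $C$ meets $F$ then $C\subseteq F$, because $N(F)\subseteq Y$.

Suppose that Case 1 does not hold. The components inside $F$ with fewer than $|F|/\Lambda$ vertices then cover at most $|F|/4$ vertices. Also $|Y|\le y\le|F|/4$. The remaining components inside $F$ are pieces, and they cover at least $|F|/2$ vertices. So there are at least $p^2$ of them.
\end{proof}

\begin{enumerate}[label=(KR$_\arabic*$),start=2]
\item\label{kr:comp} In Case 1, apply Lemma~\ref{lm:ktt} to $B=Y$ and the components of $G-Y$ contained in $F$. Return a vertex of the resulting component $A$.
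\end{enumerate}

This rule is safe: $N(A)\setminus B$ is empty, so no minimum cut of size at most $k$ meets $A$.

In the rest of the section we consider a zone $(F,c)$ in Case 2, and we set
\[ \ell=\lfloor c/10\rfloor. \]
We index the pieces as $P_a$, for $a\in\mathbb Z_p^2$. A \emph{line} is a set $\{(x,\alpha x+\gamma):x\in\mathbb Z_p\}$ with $\alpha,\gamma\in\mathbb Z_p$. There are $p^2$ lines, each with $p$ points. Every point is on $p$ lines, and two points are on at most one common line.

\begin{definition}\label{def:classes}
Let $L$ be a line, and let $U_L=F\setminus\bigcup_{a\in L}P_a$.
\begin{itemize}
\item For $b,e\in L$, we write $b\equiv e$ if $P_b$ and $P_e$ lie in the same component of $G[F]-X$ for every $X\subseteq U_L$ with $|X|\le2\ell$.
\item For $a\in L$ and $b,e\in L\setminus\{a\}$, we write $b\equiv_a e$ if $P_b$ and $P_e$ lie in the same component of $G[F]-P_a-X$ for every $X\subseteq U_L$ with $|X|\le\ell$.
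\end{itemize}
The \emph{classes} of $L$ are the equivalence classes of $\equiv$.
\end{definition}

These are equivalence relations, because each piece of the line is connected and disjoint from $X$. They depend on $L$, which will always be clear from the context. They can be computed by maximum flows, which also provide a separating set $X$ for each inequivalent pair.

\subsection{Descent when a line has many classes}

\begin{lemma}\label{lm:many}
If a line $L$ has more than $r$ classes, then in polynomial time we can find $a\in L$ such that $|S\cap P_a|\le8\ell$ for every query $q$ and every minimum $q$-cut $S$ with $|S|\le k$.
\end{lemma}

\begin{proof}
Choose $r+1$ pairwise inequivalent points of $L$, and call their pieces \emph{chosen}. We maintain a family $\mathcal A$ of disjoint subsets of $F$ such that each member contains a chosen piece, each chosen piece is contained in a member, and
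\begin{equation}\label{eq:sum}
\sum_{A\in\mathcal A}|N_F(A)|\le4\ell\,(|\mathcal A|-1).
\end{equation}
We start with $\mathcal A=\{F\}$.

Suppose that a member $A$ contains two chosen pieces $P_b$ and $P_e$. Take $X\subseteq U_L$ with $|X|\le2\ell$ that separates them in $G[F]$, and let $C$ be the component of $G[F]-X$ containing $P_b$. Replace $A$ by $A'=A\cap C$ and $A''=A\setminus(C\cup X)$. Each chosen piece in $A$ is connected and avoids $X$, so it lies in $A'$ or in $A''$. Moreover
\[ N_F(A')\subseteq X\cup(N_F(A)\cap C)\qquad\text{and}\qquad N_F(A'')\subseteq X\cup(N_F(A)\setminus C). \]
The sum in \eqref{eq:sum} thus grows by at most $2|X|\le4\ell$, and the invariant is kept.

We end with $r+1$ members, each containing one chosen piece. Replace each member $A$ by the component of $G[A]$ that contains this piece, which does not enlarge $N_F(A)$. By \eqref{eq:sum}, at most $r/2$ members have $|N_F(A)|>8\ell$. More than $r/2=(k+1)\beta^2$ members remain.

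We apply Lemma~\ref{lm:ktt} to these members, with $B=N(F)$. This is allowed because $N(A)\setminus B=N_F(A)$ contains no terminal. The chosen piece inside the resulting member is as required.
\end{proof}

\begin{enumerate}[label=(DR$_\arabic*$)]
\item\label{dr:many} If some line has more than $r$ classes, return the piece $P_a$ given by Lemma~\ref{lm:many}.
\end{enumerate}

This rule is safe, since $8\ell\le\lfloor9c/10\rfloor$.

\subsection{Descent when every line has few classes}

We first show that the pieces of one class are arranged like the nodes of a tree.

\begin{lemma}\label{lm:between}
If $a,b,e$ are distinct points of one class of a line, then $e\equiv_a b$ or $e\equiv_b a$.
\end{lemma}

\begin{proof}
Suppose not. Then there are $X_1,X_2\subseteq U_L$, each of size at most $\ell$, such that $X_1$ separates $P_e$ from $P_b$ in $G[F]-P_a$, and $X_2$ separates $P_e$ from $P_a$ in $G[F]-P_b$. Since $e\equiv a$, there is a path from $P_e$ to $P_a$ in $G[F]-(X_1\cup X_2)$. Stop it at its first vertex in $P_a\cup P_b$. If this vertex is in $P_b$, we contradict the choice of $X_1$. If it is in $P_a$, we contradict the choice of $X_2$.
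\end{proof}

Let $\cC$ be a class of a line. A point $a\in\cC$ is \emph{branching} if $\equiv_a$ splits $\cC\setminus\{a\}$ into at least three equivalence classes.

\begin{lemma}\label{lm:branching}
A class $\cC$ has at most $(|\cC|+1)/2$ branching points.
\end{lemma}

\begin{proof}
Fix a point $o\in\cC$. For distinct $a,e\in\cC\setminus\{o\}$, write $a\prec e$ if $e\not\equiv_a o$. We check that $\prec$ is a strict partial order.

If $a\prec e$, then $o\not\equiv_a e$. Lemma~\ref{lm:between} gives $o\equiv_e a$, so $e\prec a$ does not hold. Now suppose that $b\prec a\prec e$. The three points are then distinct. From $o\not\equiv_b a$ and Lemma~\ref{lm:between} we get $o\equiv_a b$. As $e\not\equiv_a o$, this gives $e\not\equiv_a b$. Lemma~\ref{lm:between} then yields $e\equiv_b a$. As $a\not\equiv_b o$, we conclude that $e\not\equiv_b o$, that is, $b\prec e$.

Call $(a,K)$ an \emph{outer pair} if $a\in\cC\setminus\{o\}$ and $K$ is an equivalence class of $\equiv_a$ on $\cC\setminus\{a\}$ with $o\notin K$. Map each outer pair $(a,K)$ to a $\prec$-minimal element of $K$.

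This map is injective. Indeed, suppose that two distinct outer pairs $(a,K)$ and $(b,K')$ are mapped to the same point $e$. Then $a\ne b$, since the equivalence classes of $\equiv_a$ are disjoint. By Lemma~\ref{lm:between} and symmetry, we may assume that $e\equiv_a b$, so $b\in K$. But $b\prec e$ because $e\in K'$. This contradicts the minimality of $e$ in $K$.

Hence there are at most $|\cC|-1$ outer pairs. Every branching point other than $o$ is the first element of at least two of them, and the bound follows.
\end{proof}

\begin{definition}
Let $a$ be a point of a line $L$, and let $\cC$ be its class. We say that $a$ is \emph{marked on $L$} if
\begin{enumerate}[label=(M\arabic*)]
\item\label{m1} $a$ is branching, or
\item\label{m2} for some $v\in P_a$, the tensor $\mathbf w(v)\otimes\mathbf w(v)$ is not in the span of
\[ \{\mathbf w(u)\otimes\mathbf w(u):u\in P_b,\ b\in\cC\setminus\{a\}\}. \]
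\end{enumerate}
\end{definition}

\begin{lemma}\label{lm:unmarked}
If every line has at most $r$ classes, then some point is unmarked on more than $k$ of the lines through it.
\end{lemma}

\begin{proof}
Consider a class $\cC$ of a line. For each of its points that satisfies \ref{m2}, pick a tensor as in \ref{m2}. None of the picked tensors is in the span of the others, so there are at most $d^2$ of them. With Lemma~\ref{lm:branching}, at most $(|\cC|+1)/2+d^2$ points of $\cC$ are marked.

Summing over the classes, each line has at most $p/2+r(d^2+1)\le3p/4$ marked points. There are as many lines as points, so some point is marked on at most $3p/4$ lines. It is unmarked on at least $p/4>k$ of its $p$ lines.
\end{proof}

\begin{enumerate}[label=(DR$_\arabic*$),start=2]
\item\label{dr:few} If every line has at most $r$ classes, return $P_a$ for a point $a$ that is unmarked on more than $k$ of the lines through it.
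\end{enumerate}

\begin{lemma}\label{lm:few}
Rule~\ref{dr:few} is safe and can be applied in polynomial time.
\end{lemma}

\begin{proof}
The marks are computed by maximum flows and linear algebra in dimension $d^2$. Let $v\in P_a$ be essential, and let $(q,S)$ be a witness for $v$, with $q=(D,\cP)$. We prove that
\begin{equation}\label{eq:virtual}
|S\cap(F\setminus P_a)|>\ell.
\end{equation}
This is enough. The left side is then larger than $c/10$, and $|S\cap F|\le c$ because $(F,c)$ is a zone. Hence $|S\cap P_a|\le\lfloor9c/10\rfloor$.

The set $S$ meets at most $k$ pieces other than $P_a$, and each of them is on at most one line through $a$. So there is a line $L$ through $a$ on which $a$ is unmarked, and such that $S$ avoids $P_b$ for all $b\in L\setminus\{a\}$. Let $\cC$ be the class of $a$ in $L$, and let $X=S\cap(F\setminus P_a)$. Then $X\subseteq U_L$.

Suppose that $|X|\le\ell$. Since $a$ is not branching, the pieces $P_b$ with $b\in\cC\setminus\{a\}$ lie in at most two components of $G[F]-P_a-X$. This graph is a subgraph of $G-D-S$, because $F$ has no terminal. So these pieces lie in $C_1\cup C_2$ for some components $C_1,C_2$ of $G-D-S$, possibly equal.

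By Lemma~\ref{lm:form}, for $i\in\{1,2\}$ there is a linear form $\varphi_i$ that vanishes on $\mathbf w(u)$ for all $u\in C_i\setminus T$, and satisfies $\varphi_i(\mathbf w(v))\ne0$. The linear form $\varphi_1\otimes\varphi_2$ then vanishes on $\mathbf w(u)\otimes\mathbf w(u)$ for all $u\in P_b$ with $b\in\cC\setminus\{a\}$. It does not vanish on $\mathbf w(v)\otimes\mathbf w(v)$. So $a$ satisfies \ref{m2} on $L$, a contradiction. This proves \eqref{eq:virtual}.
\end{proof}

\section{Complexity analysis}\label{sec:analysis}

\subsection{Analysis of Algorithm~\ref{algo}}

\begin{lemma}\label{lm:algo}
Suppose that $|V(G)\setminus T|\ge\Lambda^h$. Algorithm~\ref{algo} runs in polynomial time. If its two randomized subroutines succeed, it returns a vertex of $V(G)\setminus T$ that is not essential.
\end{lemma}

\begin{proof}
After $i$ iterations of the loop we have $c\le(9/10)^ik$. As $(9/10)^hk<1$, there are at most $h$ iterations. Each iteration divides $|F|$ by at most $\Lambda$. Hence $|F|\ge\Lambda$ whenever Lemma~\ref{lm:partition} is applied, and $F$ is nonempty at the end. All our numerical parameters are at most $\Lambda\le|V(G)|$, so every step takes polynomial time.

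Rules~\ref{kr:grid} and~\ref{kr:comp} are safe. Both descent rules are safe as well, so $(F,c)$ is a zone throughout. When the loop ends we have $c=0$. An essential vertex of $F$ would belong to the cut of its witness, so $F$ has no essential vertex.
\end{proof}

\subsection{Proof of the Main Theorem}

If $|T|\le1$, the empty set is a cut for every query, and we return $Z=T$. If $k\ge n$, we return $V(G)$.

Otherwise we start with $Z=V(G)$. While $|Z\setminus T|\ge\Lambda^h$, we run Algorithm~\ref{algo} on $(\torso(G,Z),T,k)$ and remove the returned vertex from $Z$. There are at most $n$ calls. We use $N=2n$ in Theorems~\ref{th:gammoid} and~\ref{th:grid}, so all the subroutines succeed with probability at least $1-2n\cdot4^{-n}\ge1-2^{-n}$. If a call fails to return a vertex, we stop and return $T$. In every case
\[ |Z|\le|T|+\Lambda^h=(|T|+k)^{\O(\log k)}. \]

Assume that all subroutines succeed, and let $q$ be a query that has a cut of size at most $k$. We show by induction that $Z$ always contains a minimum $q$-cut of $G$. If this holds for the current $Z$, the minimum $q$-cuts of $\torso(G,Z)$ are the minimum $q$-cuts of $G$ contained in $Z$. The removed vertex is not essential in $\torso(G,Z)$, so one of these cuts avoids it. This proves the Main Theorem.\qed

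\section{Applications}\label{sec:applications}

We may assume that $k\ge2$, since the three problems are polynomial for $k\le1$. We use the following algorithm to bound the number of terminals.

\begin{theorem}[\cite{GVY04}]\label{th:approx}
The minimization version of \MWC{} has a polynomial-time $2$-approximation.
\end{theorem}

\subsection{Application to Multiway Cut and Multicut}

\begin{proof}[Proof of Corollary~\ref{cor:mwc}]
Delete the components of $G$ that contain at most one terminal. By Theorem~\ref{th:approx}, we can either reject the instance or find a multiway cut $X$ with $|X|\le2k$.

Suppose that some $x\in X$ is adjacent to at least $k+2$ components of $G-X$ that contain a terminal. A set of $k$ vertices misses two of these components, so $x$ is in every solution. We delete $x$, decrease $k$ and start again.

Otherwise $|T|\le2k(k+1)$, because the component of each terminal in $G-X$ is adjacent to $X$. Let $Z$ be given by the Main Theorem, and return $(\torso(G,Z),T,k)$. The solutions are the $q$-cuts of size at most $k$ for the query $q$ with $D=\emptyset$ and singleton blocks. Hence the two instances are equivalent.
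\end{proof}

In \textsc{Vertex Multicut} we are given $m$ pairs of vertices, and we must delete at most $k$ vertices so that no pair remains connected. Our proof applies whether or not the vertices of the pairs may be deleted.

\begin{proof}[Proof of Corollary~\ref{cor:multicut}]
Let $T$ be the set of vertices of the pairs, and let $Z$ be given by the Main Theorem. Return $\torso(G,Z)$ with the same pairs and the same budget. Every solution of the output is a solution of the input.

Conversely, let $S$ be a solution of the input. Let $D=S\cap T$, let $\cP$ be the partition of $T\setminus D$ given by the components of $G-S$, and let $q=(D,\cP)$. Then $S\setminus T$ is a $q$-cut. So $Z$ contains a $q$-cut $S'$ with $|S'|\le|S\setminus T|$, and $D\cup S'$ is a solution of the output.
\end{proof}

\subsection{Application to Group Feedback Vertex Set}

Let $\Gamma$ be a group whose products, inverses and equality tests can be computed in polynomial time. The input of \GFVS{} is an integer $k$ and a multigraph $G$ whose edges are labeled by elements of $\Gamma$. An edge with label $\gamma$ from $u$ to $v$ has label $\gamma^{-1}$ from $v$ to $u$. A map $\lambda$ from the vertices to $\Gamma$ is \emph{consistent} if $\lambda(v)=\lambda(u)\gamma$ for every edge from $u$ to $v$ with label $\gamma$. The question is whether deleting at most $k$ vertices leaves a graph that has a consistent map.

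\begin{theorem}[\cite{LW}]\label{th:gapprox}
The minimization version of \GFVS{} has a polynomial-time $\O(\log\mathrm{OPT})$-approximation.
\end{theorem}

The passage from group labels to terminals below follows~\cite{Guillemot11,CPP16,KW20}.

\begin{proof}[Proof of Corollary~\ref{cor:gfvs}]
By Theorem~\ref{th:gapprox}, we can either reject the instance or find a set $X$ of size $\O(k\log k)$ such that $G-X$ has a consistent map $\lambda_0$. Set $\lambda_0=1$ on $X$, and replace the label $\gamma$ of each edge from $u$ to $v$ by $\lambda_0(u)\gamma\lambda_0(v)^{-1}$. This does not change the solutions, and every edge of $G-X$ now has label $1$.

\emph{One label per component.} Fix $x\in X$. For each label $\gamma$ of an edge from $x$ to $G-X$, add to $G-X$ a terminal adjacent to the other ends of these edges. If a solution $S$ avoids $x$, then $S\setminus X$ is a multiway cut for these terminals. By Theorem~\ref{th:approx}, we either find such a multiway cut $Y_x$ with $|Y_x|\le2k$, or learn that $x$ is in every solution. In the latter case we delete $x$, decrease $k$ and start again.

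Let $B=X\cup\bigcup_{x\in X}Y_x$. For each $x\in B$ and each component $C$ of $G-B$ adjacent to $x$, all edges from $x$ to $C$ have the same label, which we denote by $\gamma_{x,C}$.

\emph{Few components.} Consider an ordered pair $(x,x')$ of distinct vertices of $B$. The \emph{value} of a component $C$ adjacent to both is $\gamma_{x,C}\gamma_{x',C}^{-1}$. Choose $k+2$ of the values that occur, or all of them if there are fewer. For each chosen value, keep $k+1$ components with this value, or all of them if there are fewer. Delete the components that are kept for no pair.

We check that a solution $S$ of the new instance, with consistent map $\lambda$, is a solution of the old one. Let $C$ be a deleted component, and let $x,x'\in N(C)\setminus S$ be distinct. Every kept component that is adjacent to $x$ and $x'$ and avoids $S$ has value $\lambda(x)^{-1}\lambda(x')$. So at most $k+1$ values were chosen for $(x,x')$, and the value of $C$ is among them. As $C$ was deleted, $k+1$ components with this value were kept, and one of them avoids $S$. Therefore $\lambda(x)\gamma_{x,C}=\lambda(x')\gamma_{x',C}$. This holds for all such pairs, so $\lambda$ extends to $C$ by a constant.

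\emph{Shrinking the components.} Now $G-B$ has $k^{\O(1)}$ components. Build a graph $H$ from $G-B$ as follows. For each $x\in B$ and each label $\gamma$ of an edge from $x$ to $G-B$, add a terminal $t_{x,\gamma}$ adjacent to the other ends of these edges. There are $k^{\O(1)}$ terminals. Apply the Main Theorem to $H$, and let $H'=\torso(H,Z)$.

The output $G'$ is the union of $G[B]$ and the non-terminal part of $H'$, whose edges get label $1$, together with the following edges. Each edge $t_{x,\gamma}u$ of $H'$ with $u$ a non-terminal gives an edge from $x$ to $u$ with label $\gamma$. Each edge $t_{x,\gamma}t_{x',\gamma'}$ of $H'$ gives an edge from $x$ to $x'$ with label $\gamma\gamma'^{-1}$.

Fix $S_B\subseteq B$ and a consistent map $\lambda$ of $G[B]-S_B$. Let $q$ be the query in which $D$ consists of the terminals $t_{x,\gamma}$ with $x\in S_B$, and the other terminals are grouped by the value of $\lambda(x)\gamma$. For a set $S$ of non-terminals, $\lambda$ extends to a consistent map of $G-S_B-S$ if and only if $S$ is a $q$-cut of $H$. The same holds for $G'$ and $H'$. By the Main Theorem, $(G,k)$ and $(G',k)$ are equivalent.

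Finally, two parallel edges with different labels already force the deletion of one of their ends. So we keep at most two edges, with different labels, between any two vertices. We also keep at most one loop per vertex, with a label other than $1$. The output has $k^{\O(\log k)}$ vertices and edges.
\end{proof}

\section{Conclusion}\label{sec:ccl}

We showed that vertex cuts between terminals can be covered by quasipolynomially many vertices, whatever the number of blocks. This gives quasipolynomial kernels for \MWC{}, for \GFVS{} over any group, and for \textsc{Vertex Multicut} parameterized by the solution size and the number of pairs. Two questions remain.

\begin{itemize}
\item Does \MWC{} have a polynomial kernel? The factor $\log k$ in our exponent is the number of descents. A descent rule that divides $c$ by $k^{\varepsilon}$ for a fixed $\varepsilon>0$, and still loses only a polynomial factor in $|F|$, would give one. The obstacle is Lemma~\ref{lm:between}, which only tolerates a number of deleted vertices below the connectivity between the pieces.
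\item Can the kernels be made deterministic? Randomness is used only in Theorems~\ref{th:gammoid} and~\ref{th:grid}.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{BBGR25} G.~Berthe, M.~Bougeret, D.~Gonçalves and J.-F.~Raymond. Pushing the frontiers of subexponential FPT time for Feedback Vertex Set. arXiv:2504.17708, 2025.

\bibitem{CC16} C.~Chekuri and J.~Chuzhoy. Polynomial bounds for the grid-minor theorem. \emph{J. ACM} 63(5), 2016.

\bibitem{CO24} K.~Cho and E.~Oh. Mimicking networks for constrained multicuts in hypergraphs. \emph{ISAAC}, 2024.

\bibitem{CPP16} M.~Cygan, M.~Pilipczuk and M.~Pilipczuk. On group feedback vertex set parameterized by the size of the cutset. \emph{Algorithmica} 74(2), 2016.

\bibitem{CPPW13} M.~Cygan, M.~Pilipczuk, M.~Pilipczuk and J.~O.~Wojtaszczyk. On multiway cut parameterized above lower bounds. \emph{ACM Trans. Comput. Theory} 5(1), 2013.

\bibitem{FHL08} U.~Feige, M.~Hajiaghayi and J.~R.~Lee. Improved approximation algorithms for minimum weight vertex separators. \emph{SIAM J. Comput.} 38(2), 2008.

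\bibitem{FLMS12} F.~V.~Fomin, D.~Lokshtanov, N.~Misra and S.~Saurabh. Planar $\mathcal F$-Deletion: approximation, kernelization and optimal FPT algorithms. \emph{FOCS}, 2012.

\bibitem{GVY04} N.~Garg, V.~V.~Vazirani and M.~Yannakakis. Multiway cuts in node weighted graphs. \emph{J. Algorithms} 50(1), 2004.

\bibitem{Guillemot11} S.~Guillemot. FPT algorithms for path-transversal and cycle-transversal problems. \emph{Discrete Optim.} 8(1), 2011.

\bibitem{JPvL19} B.~M.~P.~Jansen, M.~Pilipczuk and E.~J.~van Leeuwen. A deterministic polynomial kernel for Odd Cycle Transversal and Vertex Multiway Cut in planar graphs. \emph{STACS}, 2019.

\bibitem{KW20} S.~Kratsch and M.~Wahlström. Representative sets and irrelevant vertices: new tools for kernelization. \emph{J. ACM} 67(3), 2020.

\bibitem{LW} E.~Lee and M.~Wahlström. LP-branching algorithms based on biased graphs. arXiv:1610.06060.

\bibitem{LPSXZ22} D.~Lokshtanov, F.~Panolan, S.~Saurabh, J.~Xue and M.~Zehavi. Subexponential parameterized algorithms on disk graphs. \emph{SODA}, 2022.

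\bibitem{Marx06} D.~Marx. Parameterized graph separation problems. \emph{Theoret. Comput. Sci.} 351(3), 2006.

\bibitem{Marx09} D.~Marx. A parameterized view on matroid optimization problems. \emph{Theoret. Comput. Sci.} 410(44), 2009.

\bibitem{W22} M.~Wahlström. Quasipolynomial multicut-mimicking networks and kernels for multiway cut problems. \emph{ACM Trans. Algorithms} 18(2), 2022.

\end{thebibliography}

\end{document}
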